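# A short proof that cubic bipartite graphs have 2-homogeneous four-colourings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hao, Liu and Romaniello proved that every cubic bipartite graph has a proper colouring with at most four colours in which every open neighbourhood contains exactly two colours. Their proof uses the structure theory of det-extremal graphs and a case analysis on the Heawood graph. We give a short elementary proof. Its only outside ingredient is the existence of a perfect matching in a regular bipartite graph.

## 1. Introduction

Graphs are finite and simple. A proper vertex colouring is *2-homogeneous* if every vertex sees exactly two colours on its neighbours. Let $\chi_h^{(2)}(G)$ be the least number of colours in such a colouring of $G$.

Janicová, Madaras, Soták and Lužar [3] proved that $\chi_h^{(2)}(G)\le 6$ for every cubic bipartite graph $G$. They observed that $K_{3,3}$ needs four colours and conjectured that four always suffice. Hao, Liu and Romaniello proved the conjecture.

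**Theorem 1** ([2, Theorem 1.1]). *Every cubic bipartite graph $G$ satisfies $3\le\chi_h^{(2)}(G)\le4$. The upper bound is attained by $K_{3,3}$.*

To our knowledge, the proof in [2] is the only previous one. Its hard case is that of *det-extremal* graphs, in which all perfect matchings have the same sign. For these graphs it uses:

- McCuaig's theorem [7] that the 3-connected ones are vertex-sums of Heawood graphs;
- a boundary extension lemma for the Heawood graph, proved by treating seven types of boundary state with a table of eight colourings;
- for connectivity two, the structure theorem of Funk, Jackson, Labbate and Sheehan [1] and a cut lemma of Labbate and Romaniello [5].

**What is new.** We prove Theorem 1 in full without any of these ingredients. We use only Kőnig's theorem [4] that a regular bipartite graph of positive degree has a perfect matching.

The idea is to colour one part of $G$ from $\{1,2\}$ and the other from $\{3,4\}$, using parities of distances in a digraph. In the hard case, the two ends of one well-chosen edge exchange palettes. Lemma 2 finds this edge and Lemma 3 gives the colouring. The proof therefore also shows that, in a connected graph, at most two vertices need a colour from the opposite palette.

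The paper [2] also shows that three colours suffice for 3-connected det-extremal cubic bipartite graphs. We neither use nor reprove that result.

**Earlier ideas used.** The link between two-colourings of hypergraphs and even directed cycles goes back to Seymour [8]. The easy case of our proof (Case 1) is known. It appears in this form in [5], and in [2] it is deduced from a theorem of Choi, Kwon and Park. Labbate and Romaniello [5] also colour a digraph without even cycles by the parity of depth in a spanning arborescence, which leaves exactly one monochromatic neighbourhood. Lemma 3 refines this device by first deleting a neighbour of the root. Lemma 2 uses a smallest fragment, a standard tool in connectivity theory; compare Mader [6].

## 2. Two lemmas on digraphs

Digraphs have no loops or parallel arcs, but may have cycles of length two. Paths and cycles are directed and do not repeat vertices. A vertex $u$ *reaches* $v$ if there is a path from $u$ to $v$, possibly of length zero. A digraph is *strong* if every vertex reaches every other. We write $N^+[v]$ for the set consisting of $v$ and its out-neighbours, and $N^-[v]$ for the set consisting of $v$ and its in-neighbours.

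A digraph is *2-regular* if all in-degrees and out-degrees equal two. Summing degrees shows that every vertex set in such a digraph is entered by as many arcs as leave it. In particular, a 2-regular digraph with connected underlying graph is strong: no arc leaves the set of vertices reached from a given vertex, so no arc enters it either.

**Lemma 2.** *Let $D$ be a strong 2-regular digraph with no cycle of length two. Then $D$ has a path $p\to r\to s$ such that*

- *in $D-p$, every vertex reaches $r$;*
- *in $D-s$, the vertex $r$ reaches every vertex.*

*Proof.* Call a nonempty vertex set $U$ a *fragment* if there is a vertex $z\notin U$ such that all arcs leaving $U$ end at $z$, or all arcs entering $U$ start at $z$. The complement of a single vertex is a fragment, so we may choose a smallest fragment $U$. The statement of the lemma is invariant under reversing all arcs and exchanging $p$ with $s$. We may therefore assume that all arcs leaving $U$ end at $z$.

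For every $u\in U$, the following hold in $D-u$.

**(a)** *Every vertex of $U\setminus\{u\}$ reaches $z$.*

Let $A$ be the set of vertices of $U\setminus\{u\}$ that do not. Every arc of $D$ leaving $A$ ends at $u$. Since $|A|<|U|$, the set $A$ is empty.

**(b)** *The vertex $z$ reaches every vertex.*

Let $B$ be the set of vertices of $D-u$ that it does not reach. Every arc of $D$ entering $B$ starts at $u$. A path in $D$ from $z$ to a vertex outside $U$ avoids $U$, because it could leave $U$ only by returning to $z$. As $D$ is strong, this gives $B\subseteq U\setminus\{u\}$. So $|B|<|U|$, and $B$ is empty.

Each vertex of $U$ has two out-neighbours in $U\cup\{z\}$, hence at least one in $U$. As there is no cycle of length two, each $p\in U$ starts a path $p\to r\to s$ inside $U$. In particular, $|U|\ge3$. At most two arcs leave $U$, since they all end at $z$, and so at most two arcs enter $U$. We can therefore choose the path so that no arc entering $U$ ends at $p$.

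By this choice, a shortest path to $U$ from a vertex outside $U$ avoids $p$. So in $D-p$ every vertex reaches $U\setminus\{p\}$, then $z$ by (a), and then $r$ by (b). In $D-s$, the vertex $r$ reaches $z$ by (a), and then every vertex by (b). ∎

**Lemma 3.** *Let $D$ be a 2-regular digraph on $V$ with no even cycle. Let $p\to r$ be an arc such that, in $D-p$, every vertex reaches $r$. Then there is a map $f:V\setminus\{r\}\to\{0,1\}$ such that, for every $v\in V$,*

$$f\text{ is constant on }N^+[v]\setminus\{r\}\quad\Longleftrightarrow\quad r\in N^+[v].$$

*Proof.* Let $q$ be the in-neighbour of $r$ other than $p$. Let $p'$ and $q'$ be the out-neighbours of $p$ and $q$, respectively, other than $r$. For $v\ne p$, let $d(v)$ be the distance from $v$ to $r$ in $D-p$. Define

$$f(v)=d(v)\bmod 2\quad(v\ne p,r),\qquad\qquad f(p)=f(p').$$

We have $r\in N^+[v]$ exactly when $v\in\{p,q,r\}$. We check each vertex $v$.

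- **$v\notin\{p,q,r\}$.** Let $w$ follow $v$ on a shortest path to $r$ in $D-p$. Then $w\ne p,r$ and $d(w)=d(v)-1$. So $f(w)\ne f(v)$.

- **$v=p$.** We have $f(p)=f(p')$ by definition.

- **$v=r$.** Let $w$ be either out-neighbour of $r$. Then $w\ne p$, as there is no cycle of length two. The arc $r\to w$ and a shortest path from $w$ to $r$ in $D-p$ form a cycle of length $d(w)+1$. This length is odd, so $f(w)=0$.

- **$v=q$.** The odd cycle just found avoids $p$, so it uses the arc $q\to r$. If $q'=p$, replacing this arc by $q\to p\to r$ would give an even cycle. Hence $q'\ne p$. A shortest path from $q'$ to $r$ in $D-p$ ends with the arc $q\to r$. Replacing this arc by $q\to q'$ gives a cycle of length $d(q')$. So $d(q')$ is odd. Since $d(q)=1$, we get $f(q')=f(q)$. ∎

## 3. Proof of Theorem 1

A vertex and its neighbours use three colours, which gives the lower bound. In $K_{3,3}$, each part is a neighbourhood and so uses two colours. The two parts share no colour, so four colours are needed.

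For the upper bound, we may assume that $G$ is connected. Let its parts be $X$ and $Y$. Take a perfect matching $\{x_vy_v:v\in V\}$ with $x_v\in X$ and $y_v\in Y$. Define a digraph $D$ on $V$ with an arc $v\to w$ whenever $v\ne w$ and $y_vx_w\in E(G)$. Then $D$ is 2-regular with connected underlying graph, so it is strong. Moreover,

$$N_G(y_v)=\{x_w:w\in N^+[v]\},\qquad N_G(x_v)=\{y_w:w\in N^-[v]\}.\tag{1}$$

In both cases below we find maps $f,g$ with values in $\{0,1\}$ and, wherever they are defined, put

$$c(x_v)=1+f(v)\in\{1,2\},\qquad c(y_v)=3+g(v)\in\{3,4\}.\tag{2}$$

**Case 1: $D$ has an even cycle $C$.** Let $f$ alternate along $C$. Treat the other vertices in order of increasing distance to $C$, and give each the value opposite to that of an out-neighbour closer to $C$. Then $f$ takes both values on every set $N^+[v]$. The same construction in the reverse digraph gives a map $g$ taking both values on every set $N^-[v]$. The colouring (2) is proper, and by (1) it is 2-homogeneous.

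**Case 2: $D$ has no even cycle.** Take a path $p\to r\to s$ from Lemma 2. Apply Lemma 3 to $D$ and the arc $p\to r$ to obtain $f$. Apply it to the reverse digraph and its arc $s\to r$ to obtain $g$. Then (2) is a proper colouring of $G-x_r-y_r$. By (1) and Lemma 3:

- a vertex of $G$ adjacent to neither $x_r$ nor $y_r$ sees exactly two colours;
- a vertex of $G$ adjacent to $x_r$ or $y_r$ sees the same colour on its two coloured neighbours.

The second statement applies in particular to $x_r$ and $y_r$ themselves. Give $x_r$ the colour in $\{3,4\}$ that it does not see, and give $y_r$ the colour in $\{1,2\}$ that it does not see. These two colours differ, so the colouring of $G$ is proper.

Each neighbour of $x_r$ now sees one colour from $\{1,2\}$ together with $c(x_r)\in\{3,4\}$. Each neighbour of $y_r$ sees one colour from $\{3,4\}$ together with $c(y_r)\in\{1,2\}$. All other neighbourhoods are unchanged. Hence the colouring is 2-homogeneous. ∎

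## 4. Remarks

Neither remark is needed for the proof.

**An example.** The Heawood graph corresponds to $V=\mathbb Z_7$ with arcs $v\to v+1$ and $v\to v+3$. With $(p,r,s)=(6,0,1)$, Case 2 gives

$$(c(x_0),\dots,c(x_6))=(4,1,2,1,2,2,2),\qquad (c(y_0),\dots,c(y_6))=(2,4,4,4,3,4,3).$$

The Fano plane is self-dual and not 2-colourable, so each part of this graph needs at least three colours. Thus the bound of two on the number of vertices coloured from the opposite palette is best possible.

**An algorithm.** The proof colours an $n$-vertex graph in $O(n^2)$ time, without deciding whether $D$ has an even cycle. First find a perfect matching by augmenting paths. If $D$ has a cycle of length two, use Case 1. Otherwise, find the path of Lemma 2 by testing each of the $O(n)$ paths of length two in linear time. Each application of Lemma 3 then relies on the parity of at most four explicit cycles, found by breadth-first search. If one of them is even, use it in Case 1. If none is, the construction of Case 2 succeeds.
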